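\documentclass[amsmath,amssymb,prl]{revtex4}

\begin{document}
\title{Unbounded asymmetry of the thermal resistance at an interface between anharmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the interface thermal resistance (ITR) between a Frenkel-Kontorova (FK) lattice and a Fermi-Pasta-Ulam (FPU) lattice, held between two Langevin baths, is asymmetric. No parameter is assumed small, and each lattice may have any length $N\ge2$. For every temperature of the cold bath, the forward and reverse resistances differ at all but finitely many temperatures $T$ of the hot bath, and their ratio diverges at least as $T^{1/24}$. The forward current is at least of order $T^{13/24}$, while the reverse current is at most of order $T^{1/2}$. The excess is traced to a loss of adiabaticity when the force at the interface changes sign.
\end{abstract}
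\maketitle

A steady heat current $J$ through the contact between two materials is accompanied by a temperature step $\Delta T$. The contact is characterized by its interface thermal resistance (ITR),
\begin{equation}
R=|\Delta T/J| .
\end{equation}
The effect goes back to Kapitza \cite{Kapitza}, and its traditional theories treat the phonons as independent \cite{Swartz}. Li, Lan and Wang \cite{LLW} went beyond that setting by simulating a Frenkel-Kontorova (FK) lattice joined to a Fermi-Pasta-Ulam (FPU) lattice. Exchanging the two baths changed $R$ by factors of up to about $10^3$. They related this to the overlap of phonon bands, as in the first thermal diodes \cite{diodes}, and expected the asymmetry to be a general property.

Later work showed that the effect is delicate: in two-segment FK chains it reverses when the coupling or the length grows \cite{HYZ}. Stronger or more robust rectification has been found in simulations with long-range forces, ballistic spacers, graded rotors and nonlinear links \cite{designs}. Analytical treatments of anharmonic chains expand in the nonlinearity, or attach a bath to every site and expand in the coupling \cite{analytic}; see \cite{reviews} for reviews. The rigorous theory of chains driven at their ends gives existence and uniqueness of the steady state for springs of a common degree \cite{RBT,CEHR}, but does not compare the two directions. We know of no earlier proof of asymmetry for the FK-FPU junction, or of a proof that its resistance ratio is unbounded.

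In this Letter we prove both statements, for all parameter values. Let $x_j,p_j$ be the displacements and momenta of the FK particles and $y_j,q_j$ those of the FPU particles, numbered from the left. The ends are fixed, $x_0=y_{N+1}=0$, and $r_j=y_j-y_{j+1}$. The FPU bond energy is $k_{FPU}(r^2/2+\beta r^4/4)$. In units where the mass and $k_{FPU}\beta$ equal one, the Hamiltonian of \cite{LLW} is
\begin{equation}
H=\sum_{j=1}^N\Big[\frac{p_j^2}{2}+\frac{k_{FK}}2(x_j-x_{j-1})^2+U_j(x_j)\Big]
+\frac k2(x_N-y_1)^2
+\sum_{j=1}^N\Big[\frac{q_j^2}2+\frac{k_{FPU}}2r_j^2+\frac{r_j^4}4\Big].
\end{equation}
Here $k$ is the interface coupling and $U_j\ge0$ is the sinusoidal substrate potential. We use only that $U_j$ is smooth and that $U_j,U_j'$ are bounded.

In place of the Nos\'e-Hoover thermostats of \cite{LLW} we use Langevin baths. Thus $-\gamma p_1+\sqrt{2\gamma T_L}\,\dot B_L$ is added to $\dot p_1$, and $-\gamma q_N+\sqrt{2\gamma T_R}\,\dot B_R$ to $\dot q_N$, where $B_L,B_R$ are independent Brownian motions. With $\langle\cdot\rangle$ the steady-state average, the temperature step is $\Delta T=\langle p_N^2\rangle-\langle q_1^2\rangle$. Energy balance, together with the stationarity of $y_1^2$ and $x_Ny_1$, gives
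\begin{equation}
J=\gamma(T_L-\langle p_1^2\rangle)=\gamma(\langle q_N^2\rangle-T_R)=-k\langle p_Ny_1\rangle .
\label{J}
\end{equation}
The subscript $+$ (forward) refers to $(T_L,T_R)=(T,T_c)$ and $-$ (reverse) to $(T_c,T)$. We put $R=\infty$ if only $J$ vanishes.

\medskip
\noindent{\bf Theorem.} {\it Let $N\ge2$ and let $k_{FK},k_{FPU},\beta,k,\gamma$ be any positive numbers. There is a unique steady state for all $T_L,T_R>0$. Fix $T_c>0$.

(a) There are $c,C>0$ such that, for all sufficiently large $T$,
\begin{equation}
cT^{13/24}\le J_+\le CT^{2/3},\qquad |J_-|\le CT^{1/2},\qquad cT\le\pm\Delta T_\pm\le CT .
\label{main}
\end{equation}
In particular, $R_-/R_+$ and $J_+/|J_-|$ are bounded below by a positive multiple of $T^{1/24}$.

(b) $R_+\ne R_-$ and $|J_+|\ne|J_-|$ for all but finitely many $T>T_c$.}
\medskip

The exponents have a simple origin, which we describe before giving the proof. A hot FPU lattice moves with amplitude $T^{1/4}$ only, so it can feed the FK lattice a power of order at most $T^{1/2}$. A hot FK lattice pulls on the FPU lattice with a force of size $\lambda\sim T^{1/2}$ that varies on times of order one. The stretched FPU lattice has frequencies of order $\lambda^{1/3}$ and follows adiabatically, except when the force passes through zero. Its frequencies then collapse, and within a time $\lambda^{-1/4}$ it acquires an action of order $\lambda^{3/4}$. When the force has grown again, this action carries an energy $\lambda^{3/4+1/3}\sim T^{13/24}$, which goes to the cold bath.

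Stiffness is known to slow energy exchange \cite{HM}, and a vanishing frequency is known to break adiabaticity in linear oscillators \cite{zero}. The main new point is that the nonlinear lattice cannot pass through zero force without being excited, whatever its length (Lemma 3). Below, $c$ and $C$ are positive constants that may change from line to line. Except in Lemma 2, they do not depend on $T$.

{\bf FK model}. The vector $X=(x,p)$ obeys $\dot X=AX$, plus the noise on $p_1$, plus a force bounded by $C(1+|y_1|)$. Here $A$ describes the harmonic chain with friction on its first particle and a spring $k$ tying its last particle to a wall. If a solution of $\dot X=AX$ has $p_1\equiv0$ on an interval, the equations of motion show that particles $2,3,\dots,N$ are at rest too, so $X=0$. Hence its solutions satisfy
\begin{equation}
\int_0^tp_1^2\,dt'\ge c_t|X(0)|^2,\qquad c_t>0 .
\label{linobs}
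\end{equation}
Their energy falls at the rate $\gamma p_1^2$, so $e^{At}$ decays exponentially. In a steady state with finite moments, variation of constants therefore gives
\begin{equation}
X=\sqrt{T_L}\,\xi+\eta,\qquad\langle|\eta|^2\rangle\le C(1+\langle y_1^2\rangle),
\label{FK}
\end{equation}
where $\xi$ has the Gaussian Gibbs law of this harmonic chain at unit temperature.

{\bf FPU model}. Put $Q(y)=\frac14\sum r_j^4$, $F=kx_N$ and $\sigma=\sqrt{2\gamma T_R}$, and let $e_j$ be the unit vectors. Then
\begin{equation}
\dot y=q,\qquad\dot q=-\nabla Q(y)+Fe_1+h+\sigma\dot B_Re_N,\qquad|h|\le C(|y|+|q|),
\label{FPU}
\end{equation}
where the linear term $h$ collects the harmonic forces and the friction. Let $\ell=(N,N-1,\dots,1)$. At $y=s\ell$ every bond has stretch $s$, and $\nabla Q(s\ell)=s^3e_1$. For a deviation $u=y-s\ell$, with stretches $w_j=r_j-s$, define
\begin{equation}
\Psi_s(u)=Q(s\ell+u)-Q(s\ell)-s^3u_1=\sum_j\Big(\frac32s^2w_j^2+sw_j^3+\frac14w_j^4\Big).
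\label{Psi}
\end{equation}
Each summand is at least $\max(s^2w_j^2/2,\,w_j^4/12)$. The energy above the stretched state is $E_s=|q|^2/2+\Psi_s(u)$, and $E_0=|q|^2/2+Q(y)$.

The first lemma says that this energy is visible at both ends of the lattice. It adapts the scaling argument of Rey-Bellet and Thomas \cite{RBT} to a lattice under load.

\medskip
\noindent{\bf Lemma 1.} {\it There are $\epsilon_*,c_*,E_*>0$, independent of $s$ and $\sigma$, with the following property. Let a solution of (\ref{FPU}) have $E=E_s(t_0)\ge E_*$, and put $\rho=(E+s^4)^{1/4}$. Suppose that on the window $[t_0,t_0+1/\rho]$
\begin{equation}
\Big|\int_{t_0}^t(F-s^3)\,dt'\Big|+\sigma|B_R(t)-B_R(t_0)|\le\epsilon_*\sqrt E .
\label{small}
\end{equation}
Then on this window $E_s\le2E$, and $\int q_j^2\,dt\ge c_*E/\rho$ for both $j=1$ and $j=N$.}

{\it Proof.} Measure time in units of $1/\rho$, $u$ in units of $\sqrt E/\rho$ and $q$ in units of $\sqrt E$. Without $h$, $F-s^3$ and the noise, we get a Hamiltonian chain of unit energy with bond potential
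\[
\tfrac32a^2w^2+abw^3+\tfrac14b^2w^4,\qquad a=s/\rho,\quad b=\sqrt E/\rho^2,\quad a^4+b^2=1 .
\]
By the lower bound after (\ref{Psi}), the parameters and initial data range over a compact set. The bond force has derivative $3(a+bw)^2$, so it is strictly increasing.

If $q_N\equiv0$ on $[0,1]$, the equations for particles $N,\dots,2$ show in turn that all particles are at rest with equal stretches. The equation for particle $1$ then makes the stretches zero. If $q_1\equiv0$, the equations for particles $1,2,\dots$ give $w_1=0$, $w_2=0,\dots$, and again the chain is at rest. Both cases contradict unit energy. By compactness, $\int_0^1q_j^2\ge2c_*>0$ uniformly.

In these units $h$ is at most $CE^{-1/4}(1+|u|+|q|)$, and the time integral of the other omitted terms is at most $\epsilon_*$. For large $E_*$ and small $\epsilon_*$, Gronwall's inequality keeps the true solution uniformly close to the unperturbed one. $\square$
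\medskip

We apply this with $s=0$. Let $\|B_R\|$ be the H\"older seminorm of exponent $1/3$ on $[0,2]$; all its moments are finite. For $t_0\in[0,1]$, the hypotheses of the lemma hold whenever
\[
E_0(t_0)\ge\Lambda:=C\Big[1+\sup_{[0,2]}|F|^{4/3}+(\sigma\|B_R\|)^{12/7}\Big].
\]
Cover the set $\{t\in[0,1]:E_0\ge\Lambda\}$ from left to right by nonoverlapping windows that start in it. This gives $\int_0^1E_0\le\Lambda+(2/c_*)\int_0^2q_j^2$. Since $\sup|F|\le C\int_0^2|X|$, a steady state with finite moments satisfies
\begin{equation}
\langle E_0\rangle\le C\big(1+\langle q_j^2\rangle+\langle|X|^2\rangle^{2/3}+T_R^{6/7}\big),\qquad j=1,N .
\label{obs}
\end{equation}

{\bf Steady state}. We use two known results. First, a chain with Langevin baths at its ends has at most one steady state if its potentials are smooth, its springs have positive second derivative, and $H$ has compact level sets with $e^{-H}$ integrable (a special case of Theorem 2.13(1) in \cite{CEHR}). Second, its generator $\mathcal L$ satisfies H\"ormander's bracket condition \cite{CEHR}. Thus $\mathcal L$ and its adjoint are hypoelliptic, and on each compact set $\|\mathcal L\phi\|_{L^2}+\|\phi\|_{L^2}$ controls a Sobolev norm of $\phi$ of positive order \cite{Hormander}. Existence needs a separate proof, since our springs have different degrees. The weighted $L^2$ method below is in the spirit of \cite{EH}.

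\medskip
\noindent{\bf Lemma 2.} {\it A steady state exists. The average of any polynomial is finite and is a real-analytic function of each bath temperature on $(0,\infty)$.}

{\it Proof.} Restrict the temperatures to a bounded range, and choose $\theta>0$ with $\theta T_L,\theta T_R\le1/2$. Put $W=e^{\theta H/2}$ and $d\nu=W^{-2}dz$, where $z$ is the phase point. Let $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\nu)$. For $b=L,R$ write $\pi_L=p_1$, $\pi_R=q_N$ and $\partial_b=\partial/\partial\pi_b$, so that
\[
\mathcal L=\{\cdot,H\}+\gamma\sum_b(T_b\partial_b^2-\pi_b\partial_b).
\]
Direct calculation gives $\mathcal LW\le CW$, $\mathcal LW^2\le CW^2$ and $\mathcal L^\dagger W^{-1}\le CW^{-1}$, where $\mathcal L^\dagger$ is the Fokker-Planck operator. So there is no explosion, and the means of $W$ and $W^2$, as well as the measure $W^{-1}dz$, grow at most by a factor $e^{Ct}$. Let $P_t$ be the Markov semigroup and $G=\int_0^\infty e^{-\zeta t}P_t\,dt$, with $\zeta$ large and fixed.

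{\it Step 1: $GW/W\to0$ as $H\to\infty$.} Fix $t>0$, start at energy $H(0)\to\infty$, and put $D_t=\int_0^t(p_1^2+q_N^2)$. By It\^o's formula, $H(t)-H(0)=\gamma(T_L+T_R)t-\gamma D_t+m_t$, where the martingale $m_t$ has quadratic variation at most $CD_t$. The exponential martingale inequality shows that $\sup_t(m_t-\gamma D_t/2)$ is bounded in probability. In particular, with probability tending to one, $H\le2H(0)$ on $[0,t]$, and then $|F|\le CH(0)^{1/2}$ and $|y|\le CH(0)^{1/4}$.

If initially $E_0\ge H(0)^{3/4}$, Lemma 1 gives $D_t\ge c_*E_0^{3/4}$ with probability tending to one. Otherwise $|X(0)|^2\ge cH(0)$. Then $X$ differs from the solution of $\dot X=AX$ by $o(|X(0)|)$ in probability, and (\ref{linobs}) applies. In both cases $D_t\to\infty$, so $H(t)-H(0)\to-\infty$ in probability. The ratio $W(z_t)/W(z_0)$ has bounded second moment, hence $P_tW/W\to0$. Dominated convergence in $t$ finishes the step.

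{\it Step 2: $G$ is compact on $L^2(\nu)$.} The Cauchy-Schwarz inequality gives $(Gg)^2\le GW\cdot G(g^2/W)$. Using the growth bound for $W^{-1}dz$, we obtain
\begin{equation}
\int_{H\ge n}(Gg)^2d\nu\le C\|g\|^2\sup_{H\ge n}\frac{GW}W .
\label{tail}
\end{equation}
Taking $n=0$ shows that $G$ is bounded. For $\phi\in C_c^\infty$, Dynkin's formula gives $G(\zeta-\mathcal L)\phi=\phi$, and integration by parts gives
\[
(\phi,\mathcal L\phi)=\gamma\sum_b\Big[-T_b\|\partial_b\phi\|^2+\tfrac12(1-\theta T_b)\big(\|\phi\|^2-\theta\|\pi_b\phi\|^2\big)\Big].
\]
Therefore
\begin{equation}
(\phi,(\zeta-\mathcal L)\phi)\ge c\|\phi\|_1^2,\qquad
\|\phi\|_1^2:=\|\phi\|^2+\sum_b\big(\|\partial_b\phi\|^2+\|\pi_b\phi\|^2\big).
\label{coercive}
\end{equation}

The set $(\zeta-\mathcal L)C_c^\infty$ is dense. Indeed, a vector $g$ orthogonal to it is smooth by hypoellipticity. Let $\chi=\chi_0(H/n)$, where the smooth cutoff $\chi_0$ equals $1$ on $[0,1]$ and $0$ beyond $2$. Testing $g$ against $(\zeta-\mathcal L)(\chi^2g)$ yields
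\[
(\chi g,(\zeta-\mathcal L)\chi g)=\gamma\sum_b\int g^2\big[T_b(\partial_b\chi)^2-(1-\theta T_b)\pi_b\chi\,\partial_b\chi\big]d\nu .
\]
The bracket is bounded uniformly in $n$ and vanishes for $H<n$. Letting $n\to\infty$ in (\ref{coercive}) gives $g=0$.

Density and (\ref{coercive}) imply $\|Gg\|_1\le C\|g\|_{-1}\le C\|g\|$, where $\|\cdot\|_{-1}$ is the dual norm. H\"ormander's estimate, applied to $Gg$ times a cutoff, now gives compactness on bounded regions. The tails are uniformly small by (\ref{tail}) and Step 1.

{\it Step 3: existence and analyticity.} Since $\zeta G1=1$, the Fredholm alternative provides $g\ne0$ in $L^2(\nu)$ with $\zeta G^*g=g$. The finite signed measure $g\nu$ is invariant under the Markov kernel $\zeta G$. So are its positive and negative parts, which are therefore invariant under $P_t$. By uniqueness, every such $g$ is a multiple of the steady-state density with respect to $\nu$. In particular that density exists and lies in $L^2(\nu)$, as do all polynomials. It is not orthogonal to $1$, so the eigenvalue $1$ of $\zeta G$ is algebraically simple, with spectral projection $\phi\mapsto\langle\phi\rangle1$.

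Now change $T_b$ to $T_b+\varepsilon$, and call the new resolvent $G_\varepsilon$. Integration by parts gives $\|\partial_b^2\phi\|_{-1}\le C\|\phi\|_1$, so $G\partial_b^2$ is bounded in $\|\cdot\|_1$. The identity $G=(1-\varepsilon\gamma G\partial_b^2)G_\varepsilon$ holds on the dense set $(\zeta-\mathcal L_\varepsilon)C_c^\infty$, hence everywhere. Its Neumann series shows that $G_\varepsilon$ is analytic for small $\varepsilon$. The projection onto an isolated simple eigenvalue of an analytic family is analytic \cite{Kato}. $\square$
\medskip

{\bf Upper bounds and temperature steps}. Let $T\ge\max(1,T_c)$. In either direction (\ref{J}) gives $\langle q_N^2\rangle\le2T$. Also $\langle y_1^2\rangle\le C\langle E_0\rangle^{1/2}$. Substituting (\ref{FK}) into (\ref{obs}), we find $\langle E_0\rangle\le C[T+(T+\langle E_0\rangle^{1/2})^{2/3}]$. Hence
\begin{equation}
\langle E_0\rangle+\langle|X|^2\rangle\le CT,\qquad\langle y_1^2\rangle\le CT^{1/2},\qquad|\Delta T_\pm|\le CT .
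\label{apriori}
\end{equation}

In the reverse direction, (\ref{FK}) improves this to $\langle|X|^2\rangle\le CT^{1/2}$. Thus $|J_-|\le CT^{1/2}$ and $\langle p_N^2\rangle\le CT^{1/2}$. For large $T$, (\ref{J}) then gives $\langle q_N^2\rangle\ge T/2$, so $\langle E_0\rangle\ge T/4$. Inequality (\ref{obs}) with $j=1$ yields $\langle q_1^2\rangle\ge cT$, and therefore $-\Delta T_-\ge cT$.

In the forward direction, the last expression in (\ref{J}) gives $|J_+|\le CT^{1/2}\langle E_0\rangle^{1/4}$. Inserting $\langle q_N^2\rangle=T_c+J_+/\gamma$ into (\ref{obs}), we get
\[
\langle E_0\rangle\le C\big(T^{1/2}\langle E_0\rangle^{1/4}+T^{2/3}\big).
\]
So $\langle E_0\rangle$, $J_+$ and $\langle q_1^2\rangle$ are at most $CT^{2/3}$. By (\ref{FK}),
\begin{equation}
\langle|\eta|^2\rangle\le CT^{1/3},\qquad\Delta T_+=T+O(T^{2/3}).
\label{fwd}
\end{equation}
Of (\ref{main}), only the lower bound on $J_+$ remains.

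{\bf Passage through zero force}. After rescaling, a sign change of the force is described by the parameter-free equation
\begin{equation}
Y''=-\nabla Q(Y)+\tau e_1,\qquad{}'=d/d\tau .
\label{limit}
\end{equation}
Put $s=\tau^{1/3}$ (the real root), $u=Y-s\ell$ and $\mathcal E=|u'|^2/2+\Psi_s(u)$. We call a solution {\it quiet} if $\mathcal E=O(|\tau|^{-4/3})$ both as $\tau\to+\infty$ and as $\tau\to-\infty$.

\medskip
\noindent{\bf Lemma 3.} {\it Equation (\ref{limit}) has no quiet solution.}

{\it Proof.} Suppose $Y$ is quiet. We show that $Y(0)\ne0$ and that $Y$ is odd, which is absurd.

For $\tau>0$ we use variables of Emden-Fowler type. Put $S=Y/s$, $\mathsf D=\tau\,d/d\tau$ and $\Phi(S)=\Psi_1(S-\ell)=s^{-4}\Psi_s(u)\ge0$. Then (\ref{limit}) reads
\[
\mathsf D^2S-\tfrac13\mathsf DS-\tfrac29S=-\tau^{8/3}\nabla\Phi(S).
\]
Consequently
\begin{equation}
\mathcal M=\tfrac12|\mathsf DS|^2-\tfrac19|S|^2+\tau^{8/3}\Phi
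\quad\text{satisfies}\quad
\mathsf D\mathcal M=\tfrac13|\mathsf DS|^2+\tfrac83\tau^{8/3}\Phi\ge0 .
\label{mono}
\end{equation}
As $\tau\to\infty$, quietness gives
\[
S-\ell=\frac us\to0,\qquad\mathsf DS=\tau^{2/3}u'-\frac u{3s}=O(1),\qquad\tau^{8/3}\Phi=\tau^{4/3}\Psi_s=O(1).
\]
So $\mathcal M$ is bounded above, and $\int^\infty\mathsf D\mathcal M\,d\tau/\tau<\infty$. Thus $\mathsf D\mathcal M\to0$ along a sequence, which forces $\mathcal M(\infty)=-|\ell|^2/9<0$. If $Y(0)=0$, then $S$ and $\mathsf DS$ are $O(\tau^{2/3})$ near zero, so $\mathcal M(0^+)=0$. This contradicts (\ref{mono}). Hence $Y(0)\ne0$.

Since $\Psi_s\ge s^2|w|^2/2$, the convergence of the same integral gives $\int^\infty\tau|w|^2d\tau<\infty$. By the Cauchy-Schwarz inequality, $\int_{\tau_0}^\tau|w|\le C\sqrt{\ln\tau}$ for a fixed large $\tau_0$.

The function $\tilde Y(\tau)=-Y(-\tau)$ is another quiet solution, so the same bound holds for its $\tilde w$. For large $\tau$, the bond forces of the two solutions differ by
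\[
(s+w_j)^3-(s+\tilde w_j)^3=\big[3s^2+O(s|w|+s|\tilde w|)\big](w_j-\tilde w_j).
\]
Let $\mathcal D=\frac12|Y'-\tilde Y'|^2+\frac32s^2|w-\tilde w|^2$. Since $ss'>0$, it follows that $\mathcal D'\ge-C(|w|+|\tilde w|)\mathcal D$. Therefore
\[
\mathcal D(\tau_0)\le\mathcal D(\tau)\,e^{C\sqrt{\ln\tau}}\le C\tau^{-4/3}e^{C\sqrt{\ln\tau}}\longrightarrow0 .
\]
So $Y$ and $\tilde Y$ have the same data at $\tau_0$, and $Y$ is odd. $\square$
\medskip

We now turn this into a bound on the dissipation. It holds path by path, whatever the initial state of the FPU lattice.

\medskip
\noindent{\bf Lemma 4.} {\it Fix $\sigma$ and $K\ge1$, and put $\delta=1/(2K)$. Suppose that on $[-\delta,\delta]$ the force $F$ is $C^2$ and
\[
F(0)=0,\quad\dot F(0)=\lambda,\quad\lambda/4\le\dot F\le4\lambda,\quad|\ddot F|\le K\lambda,\quad|B_R(t)-B_R(0)|\le2K .
\]
If $\lambda$ is large enough, every solution of (\ref{FPU}) satisfies $\int_{-\delta}^\delta q_N^2\,dt\ge c\lambda^{13/12}$.}

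{\it Proof.} Otherwise there is a sequence of solutions with $\lambda\to\infty$ and $\int q_N^2\le\epsilon\lambda^{13/12}$, where $\epsilon\to0$. We may assume $\epsilon\lambda^{1/12}\ge1$. We shall extract a quiet solution from this sequence.

{\it Step 1: little energy far from the crossing.} Let $E(t)$ be $E_s$ at time $t$ with $s=F(t)^{1/3}$. Suppose that $E(t)\ge C_1\epsilon\lambda^{13/12}$ throughout $[\delta/2,\delta]$, where $C_1\ge1$. There $\rho\ge|s|\ge c\lambda^{1/3}$. The left side of (\ref{small}) is therefore at most $C\lambda^{1/3}$, whereas $\sqrt E\ge\lambda^{1/2}$. So Lemma 1 applies to consecutive windows covering $[\delta/2,3\delta/4]$. It gives $\int q_N^2\ge c_*C_1\epsilon\lambda^{13/12}\delta/4$, which is false for large $C_1$. The same argument works on $[-\delta,-\delta/2]$. Hence there are times $t_\pm$ with
\begin{equation}
\delta/2\le\pm t_\pm\le\delta,\qquad E(t_\pm)\le C\epsilon\lambda^{13/12}.
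\label{far}
\end{equation}

{\it Step 2: an adiabatic invariant.} Put $\mu=\lambda^{-1/4}$, $t=\mu\tau$, $y=Y/\mu$, $q=P/\mu^2$ and $F=f/\mu^3$. For $|\tau|\le\delta/\mu$, where $\mu\le1/|\tau|$, equation (\ref{FPU}) becomes
\begin{equation}
Y'=P,\qquad(P-Z)'=-\nabla Q(Y)+fe_1+\tilde h,\qquad|Z|\le C\mu^2,\quad|\tilde h|\le C(\mu^2|Y|+\mu|P|).
\label{scaled}
\end{equation}
Here $Z$ is the rescaled increment of the Brownian path. Moreover $f(0)=0$, $f'(0)=1$, $1/4\le f'\le4$ and $|f''|\le K\mu$. For $\tau\ge1$, the function $s=f^{1/3}$ is thus comparable to $\tau^{1/3}$, $s'$ is comparable to $\tau^{-2/3}$, and $|s''|\le C\tau^{-5/3}$.

With $u=Y-s\ell$, $v=P-Z-s'\ell$ and $g=\tilde h-s''\ell$, we have $u'=v+Z$ and $v'=-\nabla\Psi_s(u)+g$. Define
\[
\mathcal E=\tfrac12|v|^2+\Psi_s(u),\qquad I=\frac{\mathcal E}s+\alpha\,u\cdot v,\qquad\alpha=\frac{s'}{2s^2}.
\]
Note that $|u\cdot v|\le C\mathcal E/s$, $\alpha=O(\tau^{-4/3})$ and $\alpha'=O(\tau^{-7/3})$. So $\mathcal E/2\le sI\le2\mathcal E$ for $\tau\ge M$, with $M$ a large constant. On differentiating $I$, the terms in $|v|^2$ and $s^2w_j^2$ cancel, leaving
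\begin{equation}
I'=-\alpha\sum_j\Big(3sw_j^3+\frac32w_j^4\Big)+\alpha'u\cdot v+g\cdot\Big(\frac vs+\alpha u\Big)+Z\cdot\Big(\frac{\nabla\Psi_s}s+\alpha v\Big).
\label{Iprime}
\end{equation}

As long as $I\le1$, we have $|v|\le C\sqrt{sI}$, $|u|\le C\sqrt{I/s}$ and $|\nabla\Psi_s|\le Cs^{3/2}\sqrt I$. Also $|Y|\le Cs$ and $|P|\le|v|+C\tau^{-2/3}$, which give $|g|\le C(\tau^{-5/3}+\mu\sqrt{sI})$. The four terms in (\ref{Iprime}) are then bounded by constant multiples of
\[
\tau^{-3/2}I,\qquad\tau^{-7/3}I,\qquad\tau^{-11/6}\sqrt I+\mu I,\qquad\tau^{-11/6}\sqrt I ,
\]
respectively. Thus $|I'|\le C(\mu+\tau^{-3/2})I+C\tau^{-11/6}\sqrt I$, and the coefficient of $I$ has a bounded integral over $[1,\delta/\mu]$.

At $\tau_+=t_+/\mu$, (\ref{far}) gives $\mathcal E\le C\epsilon\lambda^{1/12}$, while $s\ge c\lambda^{1/12}$. So $I(\tau_+)\le C\epsilon$. Gronwall's inequality for $\sqrt I$, run backwards from $\tau_+$, yields
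\begin{equation}
I(\tau)\le C(\epsilon+\tau^{-5/3}),\qquad M\le\tau\le\tau_+ ,
\label{Ibound}
\end{equation}
with $C$ independent of $M$. For large $M$ and small $\epsilon$ the right side is below one, so the condition $I\le1$ does hold on the whole interval. The substitution $Y(\tau)\to-Y(-\tau)$, $f(\tau)\to-f(-\tau)$ preserves the form of (\ref{scaled}) and the bounds on $f$. It gives the same estimate for negative $\tau$.

{\it Step 3: the limit.} By (\ref{Ibound}) the data $(Y,P)$ at $\tau=M$ are bounded, so a subsequence of them converges. On compact intervals $f\to\tau$ in $C^1$, while $Z$ and the coefficients of $\tilde h$ tend to zero. Solutions of (\ref{limit}) are global, because $|Y'|^2/2+Q$ has derivative at most $|\tau||Y'|$ in absolute value. By continuous dependence, $(Y,P)$ converges locally uniformly to one of them. In the limit (\ref{Ibound}) gives $\mathcal E\le C|\tau|^{-4/3}$ for $|\tau|\ge M$. This contradicts Lemma 3. $\square$
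\medskip

{\bf Forward current}. We finally show that, in the forward steady state, such a passage occurs during $[-1,1]$ with probability bounded below. Since $N\ge2$, no noise acts on $p_N$, and $|\ddot x_N|\le C(1+|x|+|y_1|)$. The supremum of the right side over $[-1,1]$ is at most $C\int_{-1}^1(1+|X|+|y_1|+|q_1|)$, whose second moment is at most $CT$ by (\ref{apriori}). By Chebyshev's inequality, the bounds
\begin{equation}
|\ddot x_N|\le K\sqrt T,\qquad|B_R(t)-B_R(0)|\le K\qquad(|t|\le1)
\label{event1}
\end{equation}
fail with probability at most $C/K^2$.

By (\ref{FK}) and (\ref{fwd}), the law of $(x_N,p_N)/\sqrt T$ tends to a nondegenerate Gaussian as $T\to\infty$. With $\delta=1/(2K)$, the event
\begin{equation}
|x_N(0)|\le\delta\sqrt T,\qquad2\sqrt T\le p_N(0)\le3\sqrt T
\label{event2}
\end{equation}
therefore has probability at least $c/K$ for large $T$. Here $c$ and $C$ do not depend on $K$. Fix $K$ so large that $c/K\ge2C/K^2$. Then (\ref{event1}) and (\ref{event2}) hold together with probability at least $c/(2K)$.

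On that event $\sqrt T\le p_N\le4\sqrt T$ for $|t|\le2\delta$, so $x_N$ vanishes at some $t_*$ with $|t_*|\le\delta$. The force $F=kx_N$ satisfies the hypotheses of Lemma 4 around $t_*$, with $\lambda=kp_N(t_*)\ge k\sqrt T$. By stationarity,
\[
2\langle q_N^2\rangle=\Big\langle\int_{-1}^1q_N^2\,dt\Big\rangle\ge cT^{13/24}.
\]
As $J_+=\gamma(\langle q_N^2\rangle-T_c)$, this completes part (a).

For part (b), consider the two functions
\[
(\Delta T_-J_+)^2-(\Delta T_+J_-)^2,\qquad J_+^2-J_-^2 .
\]
They are analytic in $T\in(0,\infty)$ by Lemma 2, and positive for all large $T$ by part (a). Each therefore has only finitely many zeros in $[T_c,\infty)$. The Theorem is proved.

The result covers any strength of the link and any bounded smooth substrate with bounded force, including no substrate at all. The FPU anharmonicity alone thus suffices for the asymmetry. Part (b) applies at low temperature and at arbitrarily small bias, although it does not say which resistance is the larger there. The bounds also show that $R_+\ge cT^{1/3}$. For the parameters of \cite{LLW} the phonon bands of the hot FK lattice and the cold FPU lattice overlap, so the bands taken at the bath temperatures cannot determine the ITR at large bias.

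The constants come partly from compactness and depend on $N$. We obtain no explicit temperature threshold and no statement about $N\to\infty$. The exponent $1/24$ is a lower bound that we do not claim to be sharp, and it does not account for the size of the ratios simulated in \cite{LLW} at low temperature.

In summary, the ITR of the FK-FPU junction between Langevin baths is asymmetric for every choice of parameters, apart from finitely many hot temperatures for each cold one. The ratio of its two values exceeds any given number at sufficiently large bias. Every such junction therefore approaches an ideal thermal diode, with a forward current that itself grows without bound.

\end{document}
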